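# Classification of the Two-dimensional Bulk States of Zinc Blende Semiconductors, and a New State on the Edge of the (100) Zone

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, for every family of lattice planes and every wave vector, when the nearest-neighbor $sp^3s^*$ Hamiltonian of a zinc blende crystal has a bulk state confined to finitely many planes. For arbitrary on-site terms, spin–orbit coupling included, such a state can occur only on the boundary of the (100) surface zone or at a corner of the (111) zone. Without spin–orbit coupling we give a necessary and sufficient condition in both cases, and we prove that the (111) case is generically empty. We then prove that every compound with the usual order of valence levels has a two-dimensional bulk state at an interior point of the $\bar J$–$\bar K$ edge of the (100) zone. No parameter has to be tuned. The nondispersive bands reported earlier inside the (100) zone are shown not to be poles of the bulk Green's function, and we relate them to van Hove singularities of the infinite crystal.

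## I. INTRODUCTION

An electronic state confined to a few atomic planes is normally bound to a surface or to a defect. Photoemission from the (100) faces of CdTe and GaAs (1, 2) motivated the proposal of another kind of state, two dimensional (2D) in character but present deep inside the sample. Olguín and Baquero obtained three such bands in II–VI compounds by Green's function matching (3). Olguín, de Coss and Baquero (4) asked whether they are universal, and found the bands $B_h$, $B_l$ and $B_s$ numerically in GaAs, GaSb and InSb, along one line of the surface zone. In these works the bands are read from poles of the bulk projected Green's function and are attributed to the creation of the surface.

Some related facts are well established. Spinless nearest-neighbor $sp$ models have no dispersion along $X$–$W$ (5, 6), a property that $d$ orbitals remove (7). For the one-orbital diamond lattice, bands flat along lines and flat surface bands have been studied in Refs. (8, 9). General results on periodic graphs concern bands that are flat over the whole Brillouin zone (10, 11). We know of no classification of the flat lines of a multi-orbital semiconductor Hamiltonian.

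In this work we give that classification for the $sp^3s^*$ model (12). It settles the question of universality for all surface orientations at once. Theorem 1 excludes all but two families of lines, and Theorem 2 solves those two. Theorem 3 gives a universal 2D bulk state which is not at a symmetry point of the surface zone, and which we have not found in the literature. All results are analytic.

## II. THE METHOD

An anion is joined to four cations by the vectors $a\mathbf d_j/4$, where

$$\mathbf d_1=(1,1,1),\quad \mathbf d_2=(-1,-1,1),\quad \mathbf d_3=(1,-1,-1),\quad \mathbf d_4=(-1,1,-1).$$

With $w_j=\exp(ia\,\mathbf k\cdot\mathbf d_j/4)$ and the orbitals ordered as $(s,s^*;p_x,p_y,p_z)$, the Hamiltonian of Ref. (12) is

$$H(\mathbf k)=\begin{pmatrix}h_a&T\\ T^\dagger&h_c\end{pmatrix},\qquad T=\sum_{j=1}^4 w_jt_j,\qquad t_j=\begin{pmatrix}t_{ss}&b_a\mathbf d_j^T\\ -\mathbf d_jb_c^T& v(\mathbf d_j\mathbf d_j^T-r)\end{pmatrix}.\tag{2.1}$$

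The parameters are

$$t_{ss}=\mathrm{diag}(V_{ss}/4,0),\qquad v=V_{xy}/4,\qquad r=1-V_{xx}/V_{xy},$$

$$b_a=\tfrac14(V_{sa,pc},V_{s^*a,pc})^T,\qquad b_c=\tfrac14(V_{sc,pa},V_{s^*c,pa})^T.$$

In the *spinless model*, $h_a=\mathrm{diag}(E_{sa},E_{s^*a},E_{pa},E_{pa},E_{pa})$, and likewise for $h_c$. Spin–orbit coupling changes only $h_a$ and $h_c$.

We assume that the seven hopping parameters are nonzero and that

$$0<V_{xx}<V_{xy},\qquad\text{so that}\qquad 0<r<1.\tag{2.2}$$

This holds for the GaAs, GaSb and InSb parameters of Ref. (12) and for the four II–VI sets tabulated in Ref. (3).

We call $E$ a *flat level* on the line $\mathbf k_0+\tau\mathbf n$ if $\det[E-H(\mathbf k_0+\tau\mathbf n)]=0$ for all $\tau$. The next lemma is standard Floquet theory (10, 13). It fixes the meaning of a 2D bulk state.

**Lemma 1.** *Fix a family of lattice planes with normal $\mathbf n$, and a wave vector $\mathbf k_\parallel$. The following are equivalent.*

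1. *$E$ is a flat level on $\mathbf k_\parallel+\tau\mathbf n$.*
2. *The bulk projected Green's function $\mathcal G_B$, the average of $(E-H)^{-1}$ over $k_\perp$, has a pole at $E$.*
3. *The infinite crystal has an eigenstate with these $E$ and $\mathbf k_\parallel$ that is confined to finitely many planes.*
4. *The semi-infinite crystal has infinitely many independent eigenstates with these $E$ and $\mathbf k_\parallel$.*

*Proof.* The determinant is analytic in $k_\perp$, so it vanishes either identically or at isolated points. The residue $\lim_{\eta\downarrow0}i\eta\,\mathcal G_B(E+i\eta)$ is the average of the eigenprojector at $E$. Hence 1 and 2 are equivalent.

Up to a gauge, $E-H$ is a Laurent polynomial in the Bloch factor between successive cells. If its determinant vanishes identically, it has a polynomial null vector, which gives 3. The translates of that state give 4.

If the determinant does not vanish identically, multiply the Schrödinger equation by the adjugate. The amplitudes far from the surface then obey a nontrivial scalar recurrence of finite order. The eigenspace is finite dimensional, and 4 fails. ∎

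A surface therefore neither creates nor removes such a state.

For the (100) planes we take the normal along $z$ and define

$$\alpha=(k_x+k_y)a/4,\qquad\beta=(k_x-k_y)a/4,\qquad\gamma=k_za/4.$$

The surface zone is $|\alpha|,|\beta|\le\pi/2$. Its corner is $\bar K=(\pi/2,\pi/2)$, and $\bar J=(\pi/2,0)$ is the center of an edge. We have

$$T=e^{i\gamma}U(\alpha)+e^{-i\gamma}D(\beta),\qquad U=e^{i\alpha}t_1+e^{-i\alpha}t_2,\qquad D=e^{i\beta}t_3+e^{-i\beta}t_4.\tag{2.3}$$

Let $e_z$ and $e_\pm$ denote the orbitals $p_z$ and $p_\pm=(p_x\pm p_y)/\sqrt2$. Then $\mathbf d_{1,2}=\pm\sqrt2e_++e_z$ and $\mathbf d_{3,4}=\pm\sqrt2e_--e_z$. It follows that

$$t_1-t_2=2\sqrt2\,(u_ae_+^T+e_+u_c^T),\qquad u_a=b_a+ve_z,\quad u_c=-b_c+ve_z.\tag{2.4}$$

This matrix has rank two. By tetrahedral symmetry, so does every difference $t_i-t_j$ with $i\ne j$.

## III. RESULTS AND DISCUSSION

### A. Lines on which a level can be flat

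We first need the determinant of a sum over at most three bonds.

**Lemma 2.** *Let $S$, $\sigma_2$, $\sigma_3$ be the elementary symmetric functions of three complex numbers $w_1,w_2,w_3$. Then*

$$\det(w_1t_1+w_2t_2+w_3t_3)=C_0S^2\left[3r^2S^3-8r(1+r)S\sigma_2+16(1+3r)\sigma_3\right],\tag{3.1}$$

*with $C_0=V_{ss}V_{s^*a,pc}V_{s^*c,pa}v^2/64\neq0$. The same holds for any three bonds. In particular, a sum $\sum w_jt_j$ over one, two or three bonds, with $|w_j|=1$, is singular if and only if $\sum w_j=0$.*

*Proof.* Put $w_4=0$ and $\mathbf g=\sum w_j\mathbf d_j$. Since $\sum\mathbf d_j\mathbf d_j^T$ is four times the identity, the $pp$ block is $vM$ with

$$M=\sum_{j=1}^4f_j\mathbf d_j\mathbf d_j^T,\qquad f_j=w_j+\kappa S,\qquad\kappa=-r/4.$$

Subtracting a multiple of the $s^*$ row leaves $V_{ss}S/4$ as the only entry of the $s$ row. The determinant is therefore $C_0S\,\mathbf g^T\mathrm{adj}(M)\,\mathbf g$.

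Now $\mathrm{adj}\,M=\sum_{k<l}f_kf_l(\mathbf d_k\times\mathbf d_l)(\mathbf d_k\times\mathbf d_l)^T$. Also $\mathbf g\cdot(\mathbf d_k\times\mathbf d_l)=\pm4(w_i-w_j)$, where $\{i,j\}$ is the complement of $\{k,l\}$. Hence

$$\mathbf g^T\mathrm{adj}(M)\,\mathbf g=16\sum_{i<j}(w_i-w_j)^2f_kf_l.$$

The pairs with $j\le3$ contribute to the last sum

$$\kappa S\,[S\sigma_2-9\sigma_3+\kappa S(2S^2-6\sigma_2)],$$

and the pairs with $j=4$ contribute

$$S\sigma_3+\kappa S(S\sigma_2-3\sigma_3)+\kappa^2S^2(S^2-2\sigma_2).$$

Adding them gives Eq. (3.1).

It remains to show that the bracket in Eq. (3.1) is nonzero when $S\ne0$ and the coefficients have unit modulus.

- For one bond it equals $3r^2S^3$.
- For two bonds it equals $S[3r^2S^2-8r(1+r)w_1w_2]$, and $|3r^2S^2|\le12r^2<8r(1+r)$.
- For three bonds, remove a common phase so that $\sigma_3=1$. Then $\sigma_2=\bar S$, and the bracket can vanish only if $S^3$ is real.

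In the last case, multiply the $w_j$ by a cube root of unity so that $S$ is real. They are then the roots of $(w-1)[w^2+(1-S)w+1]$, which forces $-1\le S\le3$. The function $3r^2S^3-8r(1+r)S^2+16(1+3r)$ increases on $[-1,0]$ and decreases on $[0,3]$. Its end values are $16+40r-11r^2$ and $(4-3r)^2$, and both are positive. ∎

**Theorem 1.** *Let $h_a$ and $h_c$ be arbitrary Hermitian matrices, which may act on spin. If a line of direction $\mathbf n$ carries a flat level, then, after relabeling the bonds, one of the following holds.*

*(a) $\mathbf n\parallel[001]$ and $w_1+w_2=0$. The line projects on the boundary of the (001) zone.*

*(b) $\mathbf n\parallel[111]$ and $w_2+w_3+w_4=0$. The line projects on a corner of the (111) zone.*

*Proof.* We continue the wave vector to complex values, following the idea of Thomas (14). The determinant is entire in $\tau$, so it also vanishes at $\tau=-i\ln\rho$ for every $\rho>0$. With $q_j=a\,\mathbf n\cdot\mathbf d_j/4$ and the phases $w_j$ evaluated at $\mathbf k_0$, the two off-diagonal blocks become

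$$T=\sum_j\rho^{q_j}w_jt_j,\qquad\widetilde T=\sum_j\rho^{-q_j}\bar w_jt_j^T.$$

A null vector satisfies $(E-h_a)\psi_a=T\psi_c$ and $(E-h_c)\psi_c=\widetilde T\psi_a$. No such vector exists at large $\rho$ if

$$\|T^{-1}\|\,\|\widetilde T^{-1}\|\to0\qquad(\rho\to\infty).\tag{3.2}$$

The $q_j$ add up to zero and do not all vanish, so $q_{\max}>q_{\min}$. Let $T_+$ and $T_-$ be the sums of $w_jt_j$ over the bonds that attain $q_{\max}$ and $q_{\min}$. If both are invertible, the product in Eq. (3.2) is $O(\rho^{q_{\min}-q_{\max}})$, and there is no flat level.

Otherwise, reversing $\mathbf n$ if necessary, we may suppose that $T_+$ is singular. By Lemma 2 it contains two or three bonds whose phases add up to zero. Three bonds give case (b). Two bonds, with the other two values of $q_j$ equal, give case (a).

The only other possibility is $q_1=q_2>q_3>q_4$ with $w_1+w_2=0$. In this case

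$$T=\rho^{q_1}\left[w_1(t_1-t_2)+\epsilon B\right],\qquad\epsilon=\rho^{q_3-q_1}\to0,\qquad B\to w_3t_3.$$

The first term of the bracket has rank two. The cofactors of the bracket are therefore $O(\epsilon^2)$, and its determinant is $\epsilon^3[c(B)+O(\epsilon)]$, where $c$ is a polynomial in the entries of $B$. Equation (3.1) gives

$$c(w_3t_3)=8C_0\,w_1w_2w_3^3\,(2+5r-r^2)\ne0.$$

Thus $\|T^{-1}\|=O(\rho^{-q_1}/\epsilon)=O(\rho^{-q_3})$. Since $t_4$ is invertible, $\|\widetilde T^{-1}\|=O(\rho^{q_4})$. Equation (3.2) holds again, so this possibility is excluded. Including spin only doubles the hopping matrices and does not alter these estimates. ∎

The direction $\mathbf n$ was arbitrary. In particular the (110), (112) and (113) planes carry no 2D bulk state, for any on-site terms.

### B. Solution of the two remaining cases

In both cases the crystal reduces to a chain of blocks joined by links of rank one. For the general theory of such chains see Ref. (15). The four edges of the (001) zone are equivalent by symmetry, so we take $\alpha=\pi/2$ and $0\le\beta\le\pi/2$. We number the bands so that $E_1\le\dots\le E_{10}$.

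**Theorem 2.** *Consider the spinless model.*

*(a) On the edge $\alpha=\pi/2$, an energy is a flat level if and only if it is an eigenvalue at both $k_z=0$ and $k_z=\pi/a$. If $E_j$ takes the same value at these two points, it is constant along the whole line.*

*(b) The lines of Theorem 1(b) carry a flat level if and only if the polynomials $P_1$ and $N$ of Eq. (3.5) have a common root. For any hoppings allowed in Sec. II, this requires the six on-site energies to lie in the zero set of a nonzero polynomial.*

*Proof of (a).* A change of phase of the cation orbitals turns $T$ into $e^{ik_za/2}U(\pi/2)+D(\beta)$.

The matrix $D$ joins two atomic planes into a bilayer. It does not mix $p_+$ with the other orbitals, because $e_+$ is perpendicular to $\mathbf d_3$ and $\mathbf d_4$. The bilayer thus splits into two blocks. One contains the two $p_+$ orbitals, with hopping $-2rv\cos\beta$. The other is an $8\times8$ block $h'$, which becomes real when both $p_-$ orbitals are multiplied by $i$.

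By Eq. (2.4), $U(\pi/2)=i(t_1-t_2)$ joins the two blocks only through the vectors $u_a$ (on the anion) and $u_c$ (on the cation). Define

$$G_{lm}=u_l^T(E-h')^{-1}u_m,\qquad l,m\in\{a,c\}.$$

These functions are real, and $G_{ac}=G_{ca}$. Eliminating $h'$ gives

$$\det(E-H)=\det(E-h')\,\det\begin{pmatrix}E-E_{pa}-8G_{cc}&2rv\cos\beta+8e^{ik_za}G_{ac}\\ 2rv\cos\beta+8e^{-ik_za}G_{ac}&E-E_{pc}-8G_{aa}\end{pmatrix}.\tag{3.3}$$

Consequently

$$\det(E-H)=P(E,\beta)-R(E,\beta)\cos k_za,\qquad R=32\,rv\cos\beta\;G_{ac}\det(E-h'),\tag{3.4}$$

where $P$ and $R$ are polynomials in $E$. An affine function of $\cos k_za$ vanishes identically if and only if it vanishes at $\cos k_za=\pm1$. This is the first statement.

Each $E_j$ is a continuous function of $\cos k_za$. By Eq. (3.4) it takes every value at most once, apart from the finitely many flat levels. It is therefore constant if its two end values agree.

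*Proof of (b).* Three phases that add up to zero satisfy $w_j\propto\omega^j$ for $j=2,3,4$, with $\omega=e^{\pm2\pi i/3}$. Put $e_0=\mathbf d_1/\sqrt3$. Choose a circularly polarized unit vector $\zeta\perp e_0$ such that

$$\mathbf d_j=-e_0/\sqrt3+(2/\sqrt3)(\omega^{-j}\zeta+\omega^j\bar\zeta),\qquad j=2,3,4.$$

Up to an overall phase, $T=t_1+e^{i\phi}O$, where $\phi$ varies linearly along the line and

$$O=\sum_{j=2}^4\omega^jt_j=m_a\zeta^T+\zeta m_c^T+4v\,\bar\zeta\bar\zeta^T,$$

$$m_a=2\sqrt3\,b_a-2ve_0,\qquad m_c=-2\sqrt3\,b_c-2ve_0.$$

The matrix $t_1$ equals $-rv$ on the transverse orbitals. On $(s,s^*,e_0)$ it is a real $3\times3$ matrix $t_\sigma$, which together with the on-site energies defines a $6\times6$ block $h_\sigma$. The four transverse orbitals form a path attached to this block at its two ends:

$$m_a\ -\ \bar\zeta_c\ -\ \bar\zeta_a\ -\ \zeta_c\ -\ \zeta_a\ -\ m_c.$$

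The phase around the loop is $3\phi$. Eliminating $h_\sigma$ leaves a ring of four sites, and we obtain

$$\det(E-H)=P_1(E)-8r^2v^3N(E)\cos3\phi,\qquad N=m_a^T\,\mathrm{adj}(E-h_\sigma)\,m_c.\tag{3.5}$$

Here $P_1$ is the characteristic polynomial at $\cos3\phi=0$, and $m_a$, $m_c$ are placed on the anion and on the cation. This proves the criterion.

We now show that the resultant of $P_1$ and $N$ is not identically zero. Let $\varepsilon_i$ be the six on-site energies and $z_i=E-\varepsilon_i$. As a polynomial in the $z_i$, $N$ has degree four, with leading part

$$N_4=z_1\cdots z_6\sum_{i\in a,\ j\in c}\frac{m_{a,i}\,(t_\sigma)_{ij}\,m_{c,j}}{z_iz_j}.$$

All components of $m_a$ and $m_c$ are nonzero, and no row or column of $t_\sigma$ vanishes. Hence $N_4$ does not vanish identically on any of the hyperplanes $z_i=0$. We can thus choose the $\varepsilon_i$ so that $N_4\ne0$ at each of the six energies $E=\varepsilon_i$.

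Multiply these on-site energies by a large number $\Lambda$. Each root of $P_1$ is an eigenvalue of $H$, so it equals $\Lambda\varepsilon_i+O(1)$ for some $i$. At that root $N$ is a nonzero constant times $\Lambda^4$, plus $O(\Lambda^3)$. For large $\Lambda$ there is no common root. ∎

Theorems 1 and 2 complete the classification for the spinless model. For generic on-site energies, only the {100} planes carry 2D bulk states. These states lie on the zone boundary, exactly where the spectra at $k_z=0$ and $k_z=\pi/a$ meet.

### C. The two ends of the edge

The flat levels at $\bar K$ and $\bar J$ are elementary, and we claim no novelty for them. We record them because they are needed below.

At $\bar K$ we have $R=0$, so all ten bands are flat. This is the $X$–$W$ line. With $\xi,\eta=(e^{i\gamma}e_+\pm e^{-i\gamma}e_-)/\sqrt2$, Eq. (2.3) becomes

$$T=4i\left[b_a\xi^T-\xi b_c^T+v(e_z\eta^T+\eta e_z^T)\right].$$

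The levels are the roots of

$$\begin{aligned}X_1:&\quad E-E_{pc}=\frac{V_{sa,pc}^2}{E-E_{sa}}+\frac{V_{s^*a,pc}^2}{E-E_{s^*a}},\\ X_3:&\quad E-E_{pa}=\frac{V_{sc,pa}^2}{E-E_{sc}}+\frac{V_{s^*c,pa}^2}{E-E_{s^*c}},\\ X_5\ (\text{twice}):&\quad (E-E_{pa})(E-E_{pc})=V_{xy}^2.\end{aligned}\tag{3.6}$$

At $\bar J$ the two $p_-$ orbitals of each bilayer decouple from everything else. They give two flat levels at the $L_3$ energies, which satisfy $(E-E_{pa})(E-E_{pc})=(V_{xx}+V_{xy})^2/4$.

### D. A universal state in the interior of the edge

Let $\beta$ go from $0$ to $\pi/2$ at $\alpha=\pi/2$. The point with $k_z=0$ moves from $\Sigma=(\pi/a)(1,1,0)$ to $X$. The point with $k_z=\pi/a$ moves from $L$ to $W$. By Theorem 2(a), any crossing of the dispersion curves along these two paths produces an exactly flat level. We now show that a crossing is unavoidable.

**Theorem 3.** *In the spinless model, suppose that the levels are ordered as follows:*

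1. *at $X$, $E_2<E_3=E_4<E_5$, where $E_3=E_4$ is the lower $X_5$ doublet;*
2. *at $L$, $E_3=E_4$;*
3. *at $\Sigma$, $E_3<E_4$.*

*Then there is a $\beta_*$ with $0<\beta_*<\pi/2$ such that, at $(\alpha,\beta)=(\pi/2,\beta_*)$, band 3 or band 4 is independent of $k_z$.*

The hypotheses say that the two top valence bands meet at $X$ and at $L$ and are separated on the [110] axis. This is the usual order in zinc blende semiconductors without spin–orbit coupling, including GaAs, GaSb and InSb (5, 12).

*Proof.* Let $(A,C)$ be the real normalized lower eigenvector of $\begin{pmatrix}E_{pa}&4v\\4v&E_{pc}\end{pmatrix}$. Both components are nonzero. At $\bar K$ the $X_5$ doublet is spanned by

$$\psi_1=(Ae_z,\,-iC\bar\eta),\qquad\psi_2=(iA\eta,\,Ce_z).$$

Put $\alpha=\pi/2-\epsilon_1$ and $\beta=\pi/2-\epsilon_2$. To first order,

$$\delta T=\epsilon_1e^{i\gamma}(t_1+t_2)+\epsilon_2e^{-i\gamma}(t_3+t_4).$$

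In the basis $(e_+,e_-,e_z)$, the $pp$ blocks of $t_1+t_2$ and $t_3+t_4$ are

$$2v\,\mathrm{diag}(2-r,\,-r,\,1-r)\qquad\text{and}\qquad 2v\,\mathrm{diag}(-r,\,2-r,\,1-r).$$

They are diagonal, so $\langle\psi_i|\delta H|\psi_i\rangle=0$. The off-diagonal element is

$$\langle\psi_1|\delta H|\psi_2\rangle=AC\left(\delta T_{zz}-\eta^T\delta T^\dagger\eta\right)=2iAC\,rv\,\sin2\gamma\;(\epsilon_2e^{i\gamma}-\epsilon_1e^{-i\gamma}).$$

By hypothesis 1 and the flatness at $\bar K$, the doublet is isolated for every $\gamma$. Hence

$$E_{3,4}=X_5\mp2|AC|\,rv\,|\sin2\gamma|\,\left|\epsilon_2e^{i\gamma}-\epsilon_1e^{-i\gamma}\right|+O(\epsilon_1^2+\epsilon_2^2).\tag{3.7}$$

On the edge $\epsilon_1=0$, the doublet therefore splits linearly near $W$ ($\gamma=\pi/4$) and at most quadratically near $X$ ($\gamma=0$).

Define the continuous functions

$$\delta_j(\beta)=E_j(\beta,k_z=0)-E_j(\beta,k_z=\pi/a).$$

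Equation (3.7) gives $\delta_3>0>\delta_4$ just below $\beta=\pi/2$. At the other end, hypotheses 2 and 3 give

$$\delta_4(0)-\delta_3(0)=E_4(\Sigma)-E_3(\Sigma)>0.$$

Thus $\delta_3(0)<0$ or $\delta_4(0)>0$. One of the two functions changes sign in the open interval, and Theorem 2(a) applies at its zero. ∎

Equation (3.3) also gives the wave function, provided that the flat level is not an eigenvalue of $h'$. In that case $G_{ac}=0$, and the $2\times2$ matrix has a null vector independent of $k_z$. The amplitudes on $h'$ follow by applying $(E-h')^{-1}$, and they contain only the factors $e^{\pm ik_za/2}$. The state occupies the $p_+$ orbitals of one bilayer and the other orbitals of the two adjacent bilayers. It vanishes exactly outside six atomic planes. By Lemma 1, the semi-infinite crystal contains a copy of it at every sufficiently large depth.

**A closed form.** The position $\beta_*$ can be found explicitly when the $s$–$p$ couplings are switched off. Equation (3.3) remains valid in this limit. Put

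$$\mu=V_{xx}/2,\qquad\nu=V_{xy}/2,\qquad\lambda=(E-E_{pa})(E-E_{pc}).$$

After a change of phases, the hopping in $h'$ between the $(p_z,p_-)$ orbitals is

$$Q=\begin{pmatrix}\mu\cos\beta&\sqrt2\,\nu\sin\beta\\ \sqrt2\,\nu\sin\beta&-(\mu+\nu)\cos\beta\end{pmatrix}.$$

With $\chi=(\lambda-Q^2)^{-1}e_z$ we have

$$G_{aa}=v^2(E-E_{pc})\chi_z,\qquad G_{cc}=v^2(E-E_{pa})\chi_z,\qquad G_{ac}=v^2(Q\chi)_z.$$

Suppose that $0<\beta<\pi/2$ and

$$\mu\lambda=(\mu+\nu)\left[\mu(\mu+\nu)\cos^2\beta+2\nu^2\sin^2\beta\right].$$

Substitution shows that $(\lambda-Q^2)\chi=e_z$ is solved by

$$\chi=\frac{\mu+\nu}{\nu\lambda}\left(1,\,-\frac{\mu\cot\beta}{\sqrt2\,\nu}\right)^T.$$

The solution is unique, since a null vector of $\lambda-Q^2$ would be orthogonal to $e_z$, whereas $Q^2$ is not diagonal. For this vector $G_{ac}=0$. The determinant in Eq. (3.3) then vanishes when

$$[\lambda-2\nu(\mu+\nu)]^2=(\nu-\mu)^2\lambda\cos^2\beta.$$

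Both conditions are satisfied by

$$\cos^2\beta_*=\frac{2\nu(\mu+\nu)}{(2\mu+\nu)(\mu+2\nu)},\qquad\lambda_*=\frac{2\nu(\mu+\nu)(\mu+2\nu)}{2\mu+\nu}.\tag{3.8}$$

For all $\mu,\nu>0$ this gives $0<\cos^2\beta_*<1$. The same $p$-only matrix is the dynamical matrix of the nearest-neighbor Born model, with $E$ the squared frequency. Equation (3.8) thus also describes lattice vibrations confined to six (100) planes.

### E. The bands $B_h$, $B_l$ and $B_s$

Theorem 1 and Lemma 1 show that $\mathcal G_B$ has no pole anywhere in the interior of the (100) zone, with or without spin–orbit coupling. For parameters that obey the assumptions of Sec. II, the bands of Refs. (3, 4) cannot be poles. The infinite crystal does have weaker singularities at constant energies, as we now show.

We take the $\Gamma$–$X$ path of Ref. (4) to be $k_y=0$, $0<k_x<2\pi/a$. The line $(k_x,0,2\pi/a)$ is an $X$–$W$ line parallel to the surface. In the spinless model, the levels of Eq. (3.6) therefore occur at every point of the path.

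The twofold rotation about $x$ makes the spectrum even in $k_z-2\pi/a$. A simple level $E_0$ on this line belongs to a band that is analytic in $k_z$, and Theorem 1 shows that this band is not constant. Its leading variation is thus $(k_z-2\pi/a)^{2m}$ for some integer $m\ge1$. The projected density of states diverges on one side of $E_0$ as

$$|E-E_0|^{-1+1/(2m)}.$$

This is a van Hove singularity, independent of any surface. For the $X_1$ and $X_3$ levels its energy does not depend on $k_x$.

The $X_5$ doublet behaves differently. Take $\epsilon_1=\epsilon_2$ in Eq. (3.7) and interchange $x$ and $z$. The two branches then cross linearly in $k_z$, with slope proportional to $r\sin(k_xa/2)\sin(k_xa/4)$. Without spin–orbit coupling they produce no divergence at the $X_5$ energy itself.

For the GaAs parameters of Ref. (12), the valence roots of Eq. (3.6) compare with the reported energies as follows.

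| Level | Eq. (3.6) | Reported in Ref. (4), with other parameters |
|---|---|---|
| $X_1$ | $-9.97$ eV | state labeled $R$, $-9.9$ eV |
| $X_3$ | $-7.50$ eV | $B_s$, $-7.6$ eV |
| $X_5$ | $-2.89$ eV | $B_h$, $-2.9$ eV, and $B_l$, $-3.3$ eV |

The coincidence of the $B$ bands with the energies at $X$ was already noticed in Ref. (3). We do not attempt to reproduce the separation between $B_h$ and $B_l$.

The spin–orbit term has its spectrum in $[-2\Delta/3,\Delta/3]$, where $\Delta$ is the larger of the two atomic splittings. By Weyl's inequality, a band that is flat in the spinless model acquires a width of at most $\Delta$ along its line. This applies to the $X$–$W$ bands and to the band of Theorem 3. The van Hove argument above remains valid for every level that is simple once spin–orbit coupling is included.

## IV. CONCLUSIONS

We have classified the 2D bulk states of the spinless nearest-neighbor $sp^3s^*$ model for all lattice planes and all wave vectors. For generic on-site energies they exist only for the {100} planes, on the boundary of the surface zone, and Theorem 2(a) locates all of them. Besides the elementary states at $\bar K$ and $\bar J$, the usual order of the valence levels forces a further state between these two points. Its position depends on the compound, but its existence does not. The nondispersive features reported inside the zone are not states of this kind, and no such state can be created by a surface.

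The exclusion in Theorem 1 holds for arbitrary on-site terms. The exact existence results are for the spinless model; with spin–orbit coupling we have proved only the bound on the width. We have not treated the surface resonances of Ref. (4), nor models with $d$ orbitals or second-neighbor hopping, where exact flatness is not to be expected.
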